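\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}

\title{On pairs of families with large intersections and small unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
Let $\F$ and $\G$ be families of subsets of an $n$-set with $|A\cap B|\ge t$ and $|A\cup B|\le n-s$ for all $A\in\F$ and $B\in\G$. How large can $|\F||\G|$ be? This is the two-family version, due to Frankl and Kupavskii, of Katona's intersection--union problem. Combining shifting with isoperimetric and correlation inequalities, we determine the maximum exactly for $n\ge K(t+s)^2$, where $K$ is an absolute constant. It is attained when both families are the same product of two Katona families. The quadratic range is best possible, since this pair is not extremal when $n<\max\{t,s\}^2$ and $n-t-s$ is odd.
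\end{abstract}

\section{Introduction}

A family of subsets of $[n]=\{1,\dots,n\}$ is \emph{$t$-intersecting} if any two of its members share at least $t$ elements. It is \emph{$s$-union} if the union of any two members misses at least $s$ elements. Complementation exchanges the two notions. Katona \cite{katona} determined the largest size $m(n,t)$ of a $t$-intersecting family. If $n\equiv t\pmod 2$, it is attained by the sets of size at least $(n+t)/2$, and otherwise $m(n,t)=2m(n-1,t)$.

Katona \cite{katona-survey} also asked for the largest size $m(n,t,s)$ of a family that has both properties. One construction is to split the ground set in two, and to take the product of a $t$-intersecting family on the first part with an $s$-union family on the second. This gives
\[
m(n,t,s)\ \ge\ \Pi(n,t,s):=\max\{m(a,t)\,m(b,s):\ a+b=n,\ a\ge t,\ b\ge s\}.
\]
Equality holds for $t=s=1$ by the classical intersection--union theorem \cite{daykin-lovasz,seymour}, and Frankl \cite{frankl} proved it whenever $\min\{t,s\}=1$. He conjectured that it always holds. Chang, Frankl and Wang \cite{cfw} recently confirmed this for $n\ge N(t,s)$, with an explicit function $N$.

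Intersection theorems often have a stronger form for two families. We say that $\F$ and $\G$ are \emph{cross $t$-intersecting} if $|A\cap B|\ge t$ for all $A\in\F$ and $B\in\G$, and we define \emph{cross $s$-union} in the same way. A pair with both properties is a \emph{cross-$(t,s)$ pair}. The two-family form of Katona's theorem, which bounds $|\F||\G|$, is due to Matsumoto and Tokushige \cite{mt}. Frankl and Kupavskii \cite[Section 4]{fk} proposed the two-family form of Frankl's conjecture. The problem is to find the maximum of $|\F||\G|$ over cross-$(t,s)$ pairs, and in particular to decide whether it is attained with $\F=\G$. Results on a single family do not answer this, because neither $\F$ nor $\G$ need be intersecting.

Our main theorem solves the problem when $n$ is at least quadratic in $t+s$.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that the following holds for all $t,s\ge1$ and $n\ge K(t+s)^2$. Every cross-$(t,s)$ pair $\F,\G\subseteq2^{[n]}$ satisfies
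\[
|\F||\G|\le \Pi(n,t,s)^2 .
\]
Thus the maximum of $|\F||\G|$ equals $m(n,t,s)^2=\Pi(n,t,s)^2$.
\end{theorem}

The case $\F=\G$ gives Frankl's conjecture in the same range. For two families, the range cannot be improved except for the value of $K$.

\begin{theorem}\label{thm:small}
If $t+s<n<\max\{t,s\}^2$ and $n-t-s$ is odd, then some cross-$(t,s)$ pair satisfies $|\F||\G|>\Pi(n,t,s)^2$.
\end{theorem}

By Frankl's theorem $\Pi(n,1,s)=m(n,1,s)$, so the inequality $|\F||\G|\le m(n,t,s)^2$ is false in general. When $\min\{t,s\}=1$ we find the maximum for every $n$ (Proposition~\ref{prop:one}). When $t,s\ge2$ and $n<K(t+s)^2$ we do not determine it.

The plan of the proof comes from the work of Huang, Linial, Naves, Peled and Sudakov \cite{hlnps} on cliques and independent sets. They observed that a single shift improves both a graph and its complement, and they then showed analytically that an extremal shifted graph has only two parts. In our setting a single shift preserves both the intersection and the union condition. After shifting, the first condition depends most on the first coordinates and the second depends most on the last ones. We then show that sharing a coordinate costs more, through correlation, than it gains.

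Section~\ref{sec:shift} describes the shifted families. In Section~\ref{sec:main} we state the two inequalities that measure the gain and the cost, and deduce Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:iso} and~\ref{sec:cor}. Section~\ref{sec:small} contains the proof of Theorem~\ref{thm:small}, and the last section lists some open problems.

\section{Shifting}\label{sec:shift}

We identify a set with its vector in $\{-1,1\}^n$, in which $x_i=1$ means that $i$ is present, and a family with its $\{0,1\}$-valued indicator. The uniform measure is denoted by $\mu$. The letters $c$ and $C$ stand for positive absolute constants that may change from line to line.

A family is \emph{shifted} if it is closed under replacing an element $j$ of a member by a smaller element $i$ outside that member. Applying the usual $(i,j)$-shift to two families at once preserves their sizes and the cross $t$-intersecting property (see \cite{frankl-survey}). Passing to complements shows that it preserves the cross $s$-union property as well. So we may assume that $\F$ and $\G$ are both shifted.

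Let $U,U'$ be the up-closures of $\F,\G$ and let $D,D'$ be their down-closures. These four families are shifted. The up-sets $U,U'$ are cross $t$-intersecting and the down-sets $D,D'$ are cross $s$-union. Put
\[
P_U=\mu(U)\mu(U'),\qquad P_D=\mu(D)\mu(D'),\qquad \kappa=\mu(U)\mu(D)-\mu(U\cap D).
\]
The Harris--Kleitman inequality \cite{harris,kleitman} says that an up-set and a down-set are negatively correlated. Thus $\kappa\ge0$. Since $\F\subseteq U\cap D$ and $\G\subseteq U'\cap D'$, it also gives
\begin{equation}\label{eq:basic}
\mu(\F)\mu(\G)\le P_UP_D(1-\kappa).
\end{equation}
Note that $\mu(U)+\mu(U')\le1$, because $U'$ contains no complement of a member of $U$. Hence $P_U\le1/4$, and likewise $P_D\le1/4$.

This is already enough when $t=1$.

\begin{proposition}\label{prop:one}
Let $n\ge s+1$. The maximum of $|\F||\G|$ over cross-$(1,s)$ pairs on $[n]$ equals the maximum of $|\A||\B|$ over cross $s$-union pairs on $n-1$ points.
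\end{proposition}

\begin{proof}
For the lower bound, take a cross $s$-union pair on $\{2,\dots,n\}$ and add the element $1$ to every set.

For the upper bound, let $\F,\G$ be shifted, and take $A\in\F$ and $B\in\G$. If $1\notin A\cup B$, replace an element of $A\cap B$ by $1$ in $A$. The new set is in $\F$, so $|A\cup B\cup\{1\}|\le n-s$ in every case. Hence the down-closures $\A$ of $\{A\setminus\{1\}:A\in\F\}$ and $\B$ of $\{B\setminus\{1\}:B\in\G\}$ are cross $s$-union on $\{2,\dots,n\}$. Now $|D|\le2|\A|$ and $|D'|\le2|\B|$, so \eqref{eq:basic} and $P_U\le1/4$ give $|\F||\G|\le|\A||\B|$.
\end{proof}

For a function $f$ on the cube, let $\partial_if$ be its value at $x_i=1$ minus its value at $x_i=-1$. The \emph{influences} of coordinate $i$ on $U$ and on $D$ are
\[
\alpha_i=\E\,\partial_iU,\qquad \beta_i=-\E\,\partial_iD .
\]
Since $\alpha_i=\E[(2U-1)x_i]$ and $\beta_i=-\E[(2D-1)x_i]$, shiftedness gives
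\[
\alpha_1\ge\alpha_2\ge\dots\ge\alpha_n\ge0,\qquad 0\le\beta_1\le\beta_2\le\dots\le\beta_n .
\]
Complementing all sets and reversing the order of $[n]$ exchanges shifted up-sets with shifted down-sets. Every statement about $U$ below therefore has a \emph{dual} statement about $D$.

Shifting also makes averages of $U$ change slowly.

\begin{lemma}\label{lem:smooth}
Let $m<i$, and fix all coordinates outside $[m]\cup\{i\}$. Then the average of $\partial_iU$ over the coordinates in $[m]$ lies in $[0,1/\sqrt{m+1}\,]$.
\end{lemma}

\begin{proof}
The restriction of $U$ is a shifted up-set on $m+1$ coordinates, and the average in question is the smallest of its influences. By Bessel's inequality their squares sum to at most $1$.
\end{proof}

Let $u_m=\E[U\mid x_{m+1},\dots,x_n]$. The differences $u_{i-1}-u_i=\frac12x_i\,\partial_iu_{i-1}$ are orthogonal. The function $\partial_iu_{i-1}$ has mean $\alpha_i$, and it lies in $[0,1/\sqrt i\,]$ by Lemma~\ref{lem:smooth}. So for $a\le m$,
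\begin{equation}\label{eq:mart}
\E|u_a-u_m|\le\sum_{a<i\le m}\alpha_i,\qquad
\Var u_a-\Var u_m=\E(u_a-u_m)^2\le\sum_{a<i\le m}\frac{\alpha_i}{4\sqrt i}.
\end{equation}

Small influences contribute even less to the variance. Talagrand's inequality \cite{talagrand94} states that every real function $f$ on the cube satisfies
\[
\Var f\le C\sum_i\frac{\|\partial_if\|_2^2}{\log(e\|\partial_if\|_2/\|\partial_if\|_1)} .
\]
Given an integer $a_0\ge1$, define
\[
L_i=\log\frac{e}{\alpha_i\sqrt{a_0}}\qquad(i>a_0).
\]
By Lemma~\ref{lem:smooth}, $L_i\ge1$. Terms with $\alpha_i=0$ are omitted from all sums. For $i>m\ge a_0$ we have $\|\partial_iu_m\|_1=\alpha_i$ and $\|\partial_iu_m\|_2^2\le\alpha_i/\sqrt{a_0}$. The function $y/\log(e\sqrt y/\alpha_i)$ increases for $y\ge\alpha_i^2$, so
\begin{equation}\label{eq:tal}
\Var u_m\le\frac{C}{\sqrt{a_0}}\sum_{i>m}\frac{\alpha_i}{L_i}\qquad(m\ge a_0).
\end{equation}

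\section{Main result}\label{sec:main}

Write $f_N(l)=2^{-N}\binom Nl$ and $W_N(l)=\sum_{i\le l}f_N(i)$, and extend $W_N$ to real arguments by linear interpolation. Put $k_t(N)=2^{-N}m(N,t)$. If $N=t+2j$, then
\[
k_t(N)=k_t(N+1)=W_N(j),\qquad k_t(N+2)-k_t(N)=\frac{t-1}{4(j+1)}f_N(j),
\]
and $1-2k_t(N)=\sum_{l=j+1}^{j+t-1}f_N(l)$.

Let $C_0$ be a large absolute constant. For $N\ge C_0$ and $|l-N/2|\le3\sqrt N$ we have $f_N(l)=\Theta(N^{-1/2})$. Hence, for $t\ge2$ and $N\ge C_0t^2$,
\begin{equation}\label{eq:k}
0.4\le\frac12-C\frac{t-1}{\sqrt N}\le k_t(N)\le\frac12,\qquad
k_t(N+2)-k_t(N)=\Theta\Big(\frac{t-1}{N^{3/2}}\Big).
\end{equation}

\begin{theorem}[Matsumoto and Tokushige \cite{mt}]\label{thm:mt}
Let $\A,\B\subseteq2^{[N]}$ be cross $t$-intersecting, with $N\ge t$. If $N=t+2j$, then $\mu(\A)\mu(\B)\le k_t(N)^2$. If $N=t+2j+1$, then
\[
\mu(\A)\mu(\B)\le\max\{k_t(N)^2,\ W_N(j)W_N(j+1)\}.
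\]
\end{theorem}

Lemma~\ref{lem:odd} below shows that the second term in the maximum is the smaller one when $N\ge33t^2$. So for either parity,
\begin{equation}\label{eq:mt}
\mu(\A)\mu(\B)\le k_t(N)^2\qquad(N\ge33t^2).
\end{equation}

The proof of Theorem~\ref{thm:main} rests on two lemmas. The first bounds what $U$ and $U'$ can gain from the coordinates outside $[a]$. It has no error term, and it involves the influences of $U$ only.

\begin{lemma}\label{lem:gain}
Let $t\ge2$ and $C_0t^2\le a_0\le a\le n$. Then
\[
P_U\le k_t(a)^2+C\sum_{i>a}\alpha_i\min\Big\{\frac{t-1}{a_0},\ \frac1{\sqrt{a_0}\,L_i}\Big\}.
\]
\end{lemma}

The second bounds from below the cost of using coordinates on which $D$ depends strongly.

\begin{lemma}\label{lem:cost}
Let $a_0,b_0\ge1$ and $0<\delta\le1$. Let $Z$ be a final segment of $[n]$ that is disjoint from $[a_0]$, has at least $2b_0$ elements, and satisfies $\beta_i\ge\delta/\sqrt{b_0}$ for all $i\in Z$. Then
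\[
\sum_{i\in Z}\frac{\alpha_i}{\sqrt{L_i}}\le C\delta^{-3/2}\sqrt{b_0}\,\kappa .
\]
\end{lemma}

The gain is damped by $L_i$ and the cost only by $\sqrt{L_i}$. This lets us treat arbitrarily small influences, and it is why the final bound is exact. We also need the following consequence of Harper's theorem.

\begin{lemma}\label{lem:gap}
Let $t\ge2$ and $N\ge C_0t^2$. If $\A,\B\subseteq2^{[N]}$ are cross $t$-intersecting and $0.01\le\mu(\A)\le0.99$, then $1-\mu(\A)-\mu(\B)\ge c(t-1)/\sqrt N$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By complementation we may assume that $t\le s$. The case $t=1$ follows from Proposition~\ref{prop:one} and \eqref{eq:mt}, so let $t\ge2$. Put
\[
r=\frac{t+s}{\sqrt n},\qquad \theta=\frac{s-1}{n^{3/2}},\qquad h=\Big\lfloor\frac n2\Big(\frac{t-1}{s-1}\Big)^{2/3}\Big\rfloor,\qquad \pi=2^{-n}\Pi(n,t,s).
\]
We choose $K$ last, so $r$ may be taken smaller than any absolute constant. Up to constant factors, $h$ is the size of the first part in the best product construction. We have
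\[
h\ge\frac{ct^2}{r^2},\qquad \frac{t-1}{h^{3/2}}=\Theta(\theta),\qquad \theta h\le\theta n\le r.
\]

Suppose that $\mu(\F)\mu(\G)>\pi^2$. By \eqref{eq:k},
\[
\pi\ge k_t(h)k_s(n-h)\ge\tfrac12k_s(n)(1-C\theta h).
\]
On the other hand, $P_U\le1/4$ and $P_D\le k_s(n)^2$. So \eqref{eq:basic} implies
\begin{equation}\label{eq:apriori}
P_U\ge\tfrac14-C\theta h,\qquad P_D\ge k_s(n)^2-C\theta h,\qquad \kappa\le C\theta h .
\end{equation}
By the AM--GM inequality, $1-\mu(U)-\mu(U')\le C(t-1)/\sqrt h$ and $1-\mu(D)-\mu(D')\le C(s-1)/\sqrt n$. Moreover, $\mu(U)$ and $\mu(D)$ are within $C\sqrt r$ of $1/2$.

Set $a_0=\lfloor\eta h\rfloor$ and $b_0=\lfloor\eta n\rfloor$, where $\eta\le1/8$ is an absolute constant fixed in Step 1. For small $r$ we have $a_0\ge C_0t^2$ and $b_0\ge C_0s^2$. The dual statements are used with $s$ and $b_0$ in place of $t$ and $a_0$.

\medskip\noindent\emph{Step 1. The last $2b_0$ coordinates have $\beta_i\ge c/\sqrt{b_0}$.}
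For each assignment $z$ of the coordinates after $2a_0$, the sections $U_z$ and $U'_{-z}$ are cross $t$-intersecting on $[2a_0]$. Their measures sum to at most $1$. Averaging Lemma~\ref{lem:gap} over $z$ gives
\[
c\,\frac{t-1}{\sqrt{a_0}}\,\Pr[0.01\le u_{2a_0}\le0.99]\le1-\mu(U)-\mu(U')\le C\,\frac{t-1}{\sqrt h}.
\]
Fix $\eta$ so small that this probability, and its dual, are at most $1/10$. Then
\begin{equation}\label{eq:var}
\Var u_{2a_0}\ge1/5 .
\end{equation}
The duals of \eqref{eq:var} and \eqref{eq:mart} give $1/5\le\beta_{n+1-2b_0}\sqrt n/2$, as required.

\medskip\noindent\emph{Step 2. For some absolute $\delta_1>0$, all but $Ch$ coordinates have $\beta_i\ge\delta_1/\sqrt{b_0}$.}
Let $\ell$ be the number of coordinates with $\beta_i<\delta_1/\sqrt{b_0}$. These form an initial segment, and $\ell\le n-2b_0$ by Step 1 if $\delta_1$ is small. The dual of Lemma~\ref{lem:gain}, followed by \eqref{eq:k}, gives
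\[
P_D\le k_s(n-\ell)^2+C\delta_1\theta\ell\le k_s(n)^2-c\theta(\ell-1)+C\delta_1\theta\ell .
\]
Fix $\delta_1$ with $C\delta_1\le c/2$. Comparing with \eqref{eq:apriori} yields $\ell\le Ch$.

\medskip\noindent\emph{Step 3. The first $2a_0$ coordinates have $\alpha_i\ge c/\sqrt{a_0}$.}
Let $m=\max\{\ell,2a_0\}$, so that $m\le Ch$ and $m\le n-2b_0$. Apply Lemma~\ref{lem:cost} with $\delta=\delta_1$ to the coordinates after $m$. Together with \eqref{eq:tal} and \eqref{eq:apriori}, it gives
\[
\Var u_m\le C\sqrt{n/h}\;\kappa\le C\theta\sqrt{nh}\le Cr .
\]
By \eqref{eq:var} and \eqref{eq:mart} we get $1/5\le Cr+\alpha_{2a_0}\sqrt m/2$, and the claim follows.

\medskip\noindent\emph{Step 4. Splitting the ground set.}
Let $\delta>0$ be a small absolute constant, to be fixed below. The constants $c$ and $C$ in this step do not depend on $\delta$. Put
\[
X=\{i:\alpha_i\ge\delta/\sqrt{a_0}\},\qquad Z=\{i:\beta_i\ge\delta/\sqrt{b_0}\}.
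\]
By Steps 1 and 3, $X$ is an initial segment of size at least $2a_0$ and $Z$ is a final segment of size at least $2b_0$. If they overlap, shorten them so that they partition $[n]$ and still have these properties. Let $Y=[n]\setminus(X\cup Z)$, and write $a=|X|$, $y=|Y|$ and $b=|Z|$.

Apply Lemma~\ref{lem:gain}. For $i\in Y$, use the first term of the minimum together with $\alpha_i<\delta/\sqrt{a_0}$. For $i\in Z$, bound the minimum by the geometric mean of its two terms, which is at most $C\sqrt{\theta/L_i}$. By Lemma~\ref{lem:cost} and $\theta b_0\le r$, we obtain
\[
P_U\le k_t(a)^2+C\delta\theta y+C\sqrt\theta\sum_{i\in Z}\frac{\alpha_i}{\sqrt{L_i}}
\le k_t(a)^2+C\delta\theta y+C\delta^{-3/2}\sqrt r\,\kappa .
\]
The dual argument, which uses $\theta a_0\le r$, gives
\[
P_D\le k_s(b)^2+C\delta\theta y+C\delta^{-3/2}\sqrt r\,\kappa .
\]
Once $r$ is small in terms of $\delta$, the factor $1-\kappa\le e^{-\kappa}$ in \eqref{eq:basic} absorbs both terms that contain $\kappa$. Hence
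\begin{equation}\label{eq:final}
\mu(\F)\mu(\G)\le k_t(a)^2k_s(b)^2\,e^{C\delta\theta y}.
\end{equation}

If $y=0$, the right side is at most $\pi^2$.

Suppose that $y\ge2$, or that $y=1$ and $b\not\equiv s\pmod2$. Then $k_s(b+y)^2\ge k_s(b)^2e^{c\theta y}$ by \eqref{eq:k}. Fix $\delta$ with $C\delta\le c$. The right side of \eqref{eq:final} is then at most $k_t(a)^2k_s(b+y)^2\le\pi^2$.

Finally, suppose that $y=1$ and $b\equiv s\pmod2$. Repeat the estimates with $a+1$ and $b+1$ in place of $a$ and $b$ in Lemma~\ref{lem:gain} and its dual. The two sums now run over $Z$ and over $X$ only, so the terms $C\delta\theta y$ disappear. Since $k_s(b+1)=k_s(b)$, we get
\[
\mu(\F)\mu(\G)\le k_t(a+1)^2k_s(b+1)^2=k_t(a+1)^2k_s(b)^2\le\pi^2.
\]
Each case contradicts our assumption.
\end{proof}

\section{Isoperimetry}\label{sec:iso}

In this section we prove Lemmas~\ref{lem:gap} and~\ref{lem:gain}. The \emph{simplicial order} lists the subsets of $[N]$ by size, and lexicographically within each size. Harper's theorem \cite{harper} states that, among families of a given size, an initial segment of this order has the smallest $d$-neighborhood in the Hamming metric, for every $d$.

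\begin{lemma}\label{lem:harper}
Let $\A,\B\subseteq2^{[N]}$ be cross $t$-intersecting and let $M\in\{N-1,N\}$. If $\mu(\A)=W_M(x)$ with $-1<x\le M$, then
\[
\mu(\B)\le1-W_M(x+t-1)=W_M(M-t-x).
\]
\end{lemma}

\begin{proof}
The complements of the members of $\B$ lie outside the $(t-1)$-neighborhood of $\A$. By Harper's theorem it suffices to show that this neighborhood has measure at least $W_M(x+t-1)$ when $\A$ is an initial segment.

Define the rank of a set $A$ to be $|A|$ if $M=N$, and $|A\setminus\{1\}|$ if $M=N-1$. In both cases the rank does not decrease along the simplicial order. Write $x=l-1+\xi$ with $l$ an integer and $0<\xi\le1$. Then $\A$ consists of all sets of rank less than $l$ and a $\xi$-fraction of the sets of rank $l$. Its $(t-1)$-neighborhood contains all sets of rank less than $l+t-1$. By the local LYM inequality, it also contains at least a $\xi$-fraction of the sets of rank $l+t-1$.
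\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Write $\mu(\A)=W_N(x)$. Then $|x-N/2|\le2\sqrt N$. By Lemma~\ref{lem:harper},
\[
1-\mu(\A)-\mu(\B)\ge W_N(x+t-1)-W_N(x)\ge c(t-1)/\sqrt N .\qedhere
\]
\end{proof}

The bound \eqref{eq:mt} is exact, but the curve $k^2/u$ is too convex to be averaged over sections. We replace it by a flatter curve that lies below it.

\begin{lemma}\label{lem:psi}
Let $t\ge2$ and $N\ge C_0t^2$. Put
\[
k=k_t(N),\qquad\lambda=\frac{t-1}N,\qquad\varepsilon=\frac{t-1}{\sqrt N},\qquad H(w)=\min\{w^2,\ \lambda|w|+\varepsilon w^2\}.
\]
There is a differentiable function $\Psi:\mathbb R\to\mathbb R$ with the following properties.
\begin{enumerate}
\item[(i)] $\mu(\B)\le\Psi(\mu(\A))$ for all cross $t$-intersecting $\A,\B\subseteq2^{[N]}$.
\item[(ii)] $\Psi(u)\le k^2/u$ for $0<u\le1$.
\item[(iii)] $\Psi(u+w)\le\Psi(u)+\Psi'(u)w+CH(w)$ for all $u$ and $w$.
\end{enumerate}
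\end{lemma}

\begin{proof}
Write $\mu(\A)=k+x$. We first show that, for an absolute constant $C_1$,
\begin{equation}\label{eq:flat}
\mu(\B)\le k-x+C_1(\lambda|x|+\varepsilon x^2).
\end{equation}
If $|x|\ge0.1$, this follows from $\mu(\A)+\mu(\B)\le1\le2k+C\varepsilon$.

Otherwise, choose $M=t+2j\in\{N-1,N\}$, so that $k=W_M(j)$, and write $k+x=W_M(j+v)$. Then $|v|\le\sqrt N$ and $|x|\ge c|v|/\sqrt N$. By Lemma~\ref{lem:harper},
\[
\mu(\A)+\mu(\B)-2k\le W_M(j+v)+W_M(j-v)-2W_M(j)
=\int_0^{|v|}\big(f_M(j+\lceil\xi\rceil)-f_M(j+1-\lceil\xi\rceil)\big)\,d\xi .
\]
For $1\le i\le\sqrt N+1$ we have
\[
\frac{f_M(j+i)}{f_M(j+1-i)}=\prod_{l=j+2-i}^{j+i}\Big(1+\frac{t-1}l\Big)\le1+C\lambda i .
\]
So the integral is at most $C\lambda(|v|+v^2)/\sqrt N\le C(\lambda|x|+\varepsilon x^2)$. This proves \eqref{eq:flat}.

Let $x_0=4C_1\lambda$. Define $\Psi(u)=k^2/u$ for $|u-k|\le x_0$, and extend it to a continuously differentiable function with $\Psi''=4C_1\varepsilon$ elsewhere. Since $C_0$ is large, $x_0\le0.1$ and $4C_1\varepsilon\le0.3$. In particular, $1\le\Psi''\le20$ on the central interval.

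The second derivative of $k^2/u$ exceeds $0.3$ throughout $(0,1]$, which gives (ii). Moreover,
\[
|\Psi'(u+w)-\Psi'(u)|\le\min\{20|w|,\ 40x_0+4C_1\varepsilon|w|\},
\]
which gives (iii).

For $|x|\le x_0$, property (i) is \eqref{eq:mt}. For $|x|>x_0$, consider $\gamma(x)=\Psi(k+x)-(k-x)$. This function is convex, and $\gamma(0)=\gamma'(0)=0$. Since $\gamma''\ge1$ on $[-x_0,x_0]$, we have $\gamma(x)\ge x_0|x|/2$. Since $\gamma''\ge4C_1\varepsilon$ everywhere, we also have $\gamma(x)\ge2C_1\varepsilon x^2$. The average of these two bounds is $C_1(\lambda|x|+\varepsilon x^2)$, so (i) follows from \eqref{eq:flat}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gain}]
We may assume that $\mu(U)>0$. Take $\Psi$ and $H$ from Lemma~\ref{lem:psi} with $N=a$. For each assignment $z$ of the coordinates after $a$, the sections $U_z$ and $U'_{-z}$ are cross $t$-intersecting on $[a]$. By (i) and (iii),
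\[
\mu(U')\le\E\,\Psi(u_a)\le\Psi(\mu(U))+C\,\E H(u_a-\mu(U)).
\]
Multiplying by $\mu(U)$ and using (ii), we get
\[
P_U\le k_t(a)^2+C\,\E H(u_a-\mu(U)).
\]

The numbers $L_i$ do not decrease with $i$. So there is an $m\ge a$ such that the minimum in the lemma equals its first term for $a<i\le m$ and its second term for $i>m$. Since $H(w_1+w_2)\le4H(w_1)+4H(w_2)$,
\[
\E H(u_a-\mu(U))\le4\lambda\,\E|u_a-u_m|+4\varepsilon\,\E(u_a-u_m)^2+4\Var u_m .
\]
By \eqref{eq:mart}, the first two terms sum to at most $C\frac{t-1}{a_0}\sum_{a<i\le m}\alpha_i$. The last term is bounded by \eqref{eq:tal}.
\end{proof}

\section{Correlation}\label{sec:cor}

Lemma~\ref{lem:cost} is a relative of the correlation inequalities of Talagrand \cite{talagrand96} and of Keller, Mossel and Sen \cite{kms}, and we follow the semigroup approach of the latter paper. Applied directly to $U$ and $D$, those inequalities lose a logarithmic factor in $n$. Shifting lets us avoid this loss: we first average over both ends of the ground set, so that Lemma~\ref{lem:smooth} bounds the derivatives pointwise.

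Let $T_\rho$ be the noise operator, which multiplies Fourier coefficients of degree $d$ by $\rho^d$. For $0\le\rho\le1$ it preserves nonnegativity. The hypercontractive inequality (see \cite[Chapter 9]{odonnell}) states that $\|T_\rho g\|_q\le\|g\|_2$ for $q\ge2$ and $0\le\rho\le1/\sqrt{q-1}$. Consequently, in the same range,
\begin{equation}\label{eq:hyper}
\|T_\rho(g-\E g)\|_q\le\rho\sqrt{q-1}\,\|g\|_2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:cost}]
Let $J=\{a_0+1,\dots,n-b_0\}$. Let $u$ and $d$ be the conditional expectations of $U$ and $D$ given the coordinates in $J$. The Harris--Kleitman inequality in the remaining coordinates gives $\mu(U\cap D)\le\E[ud]$. Expanding in the Fourier basis,
\[
\kappa\ge\E u\,\E d-\E[ud]=\frac14\sum_{i\in J}\int_0^1\E\big[\partial_iu\cdot T_\rho(-\partial_id)\big]\,d\rho .
\]
Every integrand is nonnegative.

Fix $i\in J\cap Z$ with $\alpha_i>0$. Put $f=\sqrt{a_0}\,\partial_iu$ and $g=-\sqrt{b_0}\,\partial_id$. By Lemma~\ref{lem:smooth} and its dual, both functions take values in $[0,1]$. Their means are
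\[
A=\alpha_i\sqrt{a_0}=e^{1-L_i},\qquad B=\beta_i\sqrt{b_0}\ge\delta .
\]
Let $q=1+L_i$, and let $q'$ be the conjugate exponent. Then $\|f\|_{q'}\le A^{1-1/q}\le eA$ and $\|g\|_2\le\sqrt B$. For $0\le\rho\le\frac1{2e}\sqrt{B/L_i}$, H\"older's inequality and \eqref{eq:hyper} give
\[
\E[f\cdot T_\rho g]\ge AB-eA\cdot\rho\sqrt{L_iB}\ge AB/2 .
\]
Integrating over these values of $\rho$ and summing over $i$, we obtain
\[
\kappa\ge\frac{\delta^{3/2}}{16e\sqrt{b_0}}\sum_{i\in J\cap Z}\frac{\alpha_i}{\sqrt{L_i}} .
\]
The terms $\alpha_i/\sqrt{L_i}$ do not increase with $i$, and $J\cap Z$ contains at least the first half of $Z$. So the sum over $Z$ is at most twice the sum over $J\cap Z$.
\end{proof}

\section{Small ground sets}\label{sec:small}

Both \eqref{eq:mt} and Theorem~\ref{thm:small} come from comparing the two candidates in Theorem~\ref{thm:mt}.

\begin{lemma}\label{lem:odd}
Let $s\ge1$, $j\ge0$ and $b=s+2j$. The difference
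\[
\Delta=W_{b+1}(j)W_{b+1}(j+1)-k_s(b)^2
\]
is positive if $b<s^2-2$ and negative if $b\ge32s^2$.
\end{lemma}

\begin{proof}
Write $W=W_b(j)=k_s(b)$, $f_0=f_b(j)$ and $f_1=f_b(j+1)$. Then
\[
\Delta=(W-f_0/2)(W+f_1/2)-W^2=\frac{f_1}{4(b-j)}\big(2(s-1)W-(b-j)f_0\big),
\]
where we used $f_1-f_0=(s-1)f_1/(b-j)$.

Let $\Sigma$ be a sum of $b$ independent random signs. Then $W=\Pr[\Sigma\ge s]$, and a telescoping sum gives $(b-j)f_0=\sum_{l\le j}(b-2l)f_b(l)$. So $\Delta$ has the sign of
\[
2(s-1)-\E[\Sigma\mid\Sigma\ge s].
\]

The conditional mean is at least $\E[\Sigma\mid\Sigma\ge0]\ge\frac12\E|\Sigma|\ge\sqrt{b/8}$. This proves the second claim.

For $l\le j$ we have $f_b(l-1)/f_b(l)\le j/(b-j+1)$. Hence, conditioned on $\Sigma\ge s$, the variable $(\Sigma-s)/2$ is stochastically dominated by a geometric variable of mean $j/(s+1)$. The conditional mean of $\Sigma$ is therefore at most $s+(b-s)/(s+1)$. This is less than $2(s-1)$ when $b<s^2-2$.
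\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
We may assume that $s\ge t$. Since $n-t-s$ is odd, we have $2^{-n}\Pi(n,t,s)=k_t(a)k_s(b)$ for some $a=t+2i$ and $b=s+2j$ with $i,j\ge0$ and $a+b=n-1$. Split $[n]$ into a part $X$ of size $a$ and a part $Z$ of size $b+1$. Let
\[
\F=\{A:|A\cap X|\ge t+i,\ |A\cap Z|\le j\},\qquad
\G=\{B:|B\cap X|\ge t+i,\ |B\cap Z|\le j+1\}.
\]
Any $A\in\F$ and $B\in\G$ share at least $t$ points of $X$, and together they miss at least $s$ points of $Z$. Since $b\le n-2<s^2-2$, Lemma~\ref{lem:odd} gives
\[
\mu(\F)\mu(\G)=k_t(a)^2\,W_{b+1}(j)W_{b+1}(j+1)>k_t(a)^2k_s(b)^2 .\qedhere
\]
\end{proof}

\section{Concluding remarks}

We have shown that two equal product families form an extremal cross-$(t,s)$ pair for $n\ge K(t+s)^2$, and that this can fail for $n<\max\{t,s\}^2$. We made no attempt to compute $K$.

The pairs in Theorem~\ref{thm:small} are still products, but one of their factors is unbalanced. This suggests an answer for all $n$. Let $M(N,t)$ be the maximum of $|\A||\B|$ over cross $t$-intersecting pairs on $N$ points, which is given by Theorem~\ref{thm:mt}.

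\begin{question}
Let $n\ge t+s$. Does every cross-$(t,s)$ pair on $[n]$ satisfy
\[
|\F||\G|\le\max\{M(a,t)\,M(b,s):\ a+b=n,\ a\ge t,\ b\ge s\}\,?
\]
\end{question}

The answer is positive when $\min\{t,s\}=1$, by Proposition~\ref{prop:one}, and when $n\ge K(t+s)^2$, by Theorem~\ref{thm:main}. Our method needs the cost of a shared coordinate to exceed its gain by a large constant factor. When $t+s$ is a large multiple of $\sqrt n$ the two are comparable, so sharp constants would be required. It would also be interesting to know whether $|\F||\G|\le\Pi(n,t,s)^2$ holds whenever $n-t-s$ is even, a case to which our construction does not apply.

\begin{thebibliography}{99}

\bibitem{cfw} F. Chang, P. Frankl and J. Wang, Proving the optimality of the product construction for the intersection--union problem, arXiv:2610.25049 (2026).

\bibitem{daykin-lovasz} D. E. Daykin and L. Lov\'asz, The number of values of a Boolean function, \emph{J. London Math. Soc. (2)} 12 (1976), 225--230.

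\bibitem{frankl} P. Frankl, The proof of a conjecture of G. O. H. Katona, \emph{J. Combin. Theory Ser. A} 19 (1975), 208--213.

\bibitem{frankl-survey} P. Frankl, The shifting technique in extremal set theory, in \emph{Surveys in Combinatorics 1987}, Cambridge Univ. Press, 1987, 81--110.

\bibitem{fk} P. Frankl and A. Kupavskii, Perfect matchings in down-sets, arXiv:2201.03865 (2022).

\bibitem{harper} L. H. Harper, Optimal numberings and isoperimetric problems on graphs, \emph{J. Combin. Theory} 1 (1966), 385--393.

\bibitem{harris} T. E. Harris, A lower bound for the critical probability in a certain percolation process, \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{hlnps} H. Huang, N. Linial, H. Naves, Y. Peled and B. Sudakov, On the densities of cliques and independent sets in graphs, \emph{Combinatorica} 36 (2016), 493--512.

\bibitem{katona} G. O. H. Katona, Intersection theorems for systems of finite sets, \emph{Acta Math. Acad. Sci. Hungar.} 15 (1964), 329--337.

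\bibitem{katona-survey} G. O. H. Katona, Extremal problems for hypergraphs, in \emph{Combinatorics, Part 2}, Math. Centre Tracts 56, Amsterdam, 1974, 13--42.

\bibitem{kms} N. Keller, E. Mossel and A. Sen, Geometric influences II: correlation inequalities and noise sensitivity, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014), 1121--1139.

\bibitem{kleitman} D. J. Kleitman, Families of non-disjoint subsets, \emph{J. Combin. Theory} 1 (1966), 153--155.

\bibitem{mt} M. Matsumoto and N. Tokushige, A generalization of the Katona theorem for cross $t$-intersecting families, \emph{Graphs Combin.} 5 (1989), 159--171.

\bibitem{odonnell} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge Univ. Press, 2014.

\bibitem{seymour} P. D. Seymour, On incomparable collections of sets, \emph{Mathematika} 20 (1973), 208--209.

\bibitem{talagrand94} M. Talagrand, On Russo's approximate zero-one law, \emph{Ann. Probab.} 22 (1994), 1576--1587.

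\bibitem{talagrand96} M. Talagrand, How much are increasing sets positively correlated?, \emph{Combinatorica} 16 (1996), 243--258.

\end{thebibliography}

\end{document}
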